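\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\nn}{\mathbf n}
\newcommand{\mm}{\mathbf m}
\newcommand{\hh}{\mathbf h}
\newcommand{\DD}{\mathbf D}
\newcommand{\NN}{\mathbf N}
\newcommand{\II}{\mathbf I}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BD}{\mathbb D}
\newcommand{\BP}{\mathbb P}
\newcommand{\BX}{\mathbb X}
\newcommand{\BM}{\mathbb M}
\newcommand{\BV}{\mathbb V}
\newcommand{\BY}{\mathbb Y}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CL}{\mathcal L}
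\newcommand{\CM}{\mathcal M}
\newcommand{\CT}{\mathcal T}
\newcommand{\CX}{\mathcal X}
\newcommand{\sA}{\mathsf A}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sV}{\mathsf V}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fR}{\mathfrak R}

\begin{document}

\title[Small Deborah limit, uniformly in the Ericksen number]{The small Deborah limit of the full molecule-based $Q$-tensor system, uniformly in the Ericksen number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $Q$-tensor system obtained from the Doi-Onsager theory by the Bingham closure, keeping the translational diffusion and all five elastic constants. This system is quasilinear and of fourth order. We prove its local well-posedness in the scaling-critical Besov space. We then derive the Ericksen-Leslie system as the Deborah number $De$ and the squared interaction length $\ve$ tend to zero, with no relation between them. The data may be large and unprepared. For regular data the error is $O(De+\ve)$ uniformly in $\ve/De\in[0,\infty)$, and this order is optimal. The approximation lasts as long as the limiting flow stays regular, whether that is a transversely isotropic fluid, an Ericksen-Leslie flow or the Oseen-Frank gradient flow.
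\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nematic liquid crystal can be described by the distribution of molecular orientations, by the second moment $Q$ of this distribution, or by a unit vector. These choices lead to the Doi-Onsager theory, the $Q$-tensor theories and the Ericksen-Leslie theory. This paper concerns the passage from the second description to the third, for the molecule-based model of Han, Luo, Wang, Zhang and Zhang \cite{HLWZZ}.

{\bf Notations and conventions.}
Repeated indices are summed, and juxtaposed vectors denote tensor products. We put $(\na v)_{ij}=\pa_iv_j$ and $(\na\cdot\sigma)_j=\pa_i\sigma_{ij}$. The Leray projection is $\BP$. The space of symmetric traceless $3\times3$ matrices is $\BQ$. Those with eigenvalues in $(-\frac13,\frac23)$ form $\BQ_{phy}$, and $\BQ_+\subset\BQ_{phy}$ consists of those whose largest eigenvalue is simple.

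We write $\CB^s=\dot B^s_{2,1}(\mathbb R^3)$. The unmarked norm is
\[
\|a\|=\|a\|_{\CB^{3/2}},\qquad\text{and}\qquad \|a\|_p=\|a\|_{L^p(I;\CB^{3/2})}
\]
on a time interval $I$. For a constant $a_0$ we set $\|a_0+a\|=|a_0|+\|a\|$.

\subsection{The Ericksen-Leslie theory}
Fix a Reynolds number $Re>0$ and $\gamma\in(0,1)$, and put $\nu=\gamma/Re$, $\lambda=(1-\gamma)/Re$. With inverse Ericksen number $\ell\ge0$, the velocity $v$ and the director $\nn\in\mathbb S^2$ obey
\begin{equation}\label{EL}
\begin{aligned}
&\pa_tv+v\cdot\na v+\na p=\nu\Delta v+\lambda\na\cdot(\sigma^L+\ell\sigma^E),\qquad\na\cdot v=0,\\
&\nn\times(\ell\hh-\gamma_1\NN-\gamma_2\DD\cdot\nn)=0.
\end{aligned}
\end{equation}
Here $\DD$ and $\mathbf\Omega$ are the symmetric and skew parts of $(\na v)^T$, $\NN=\pa_t\nn+v\cdot\na\nn-\mathbf\Omega\cdot\nn$, and
\[
\sigma^L=\alpha_1(\nn\nn:\DD)\nn\nn+\alpha_2\nn\NN+\alpha_3\NN\nn+\alpha_4\DD+\alpha_5\nn\nn\cdot\DD+\alpha_6\DD\cdot\nn\nn .
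\]
The Oseen-Frank density $E_F$ determines $\hh=-\delta E_F/\delta\nn$ and $\sigma^E_{ij}=-\frac{\pa E_F}{\pa(\pa_i\nn)}\cdot\pa_j\nn$.

For $\ell=0$ the director does not diffuse, and \eqref{EL} is Ericksen's transversely isotropic fluid. For large $\ell$ the director moves on the time scale $1/\ell$, following the gradient flow
\begin{equation}\label{GF}
\nn\times(\hh-\gamma_1\pa_t\nn)=0.
\end{equation}
Strong solutions of \eqref{EL} with $\ell>0$ are studied in \cite{WZZ2,HLW}, and small solutions in Besov spaces in \cite{DL}.

\subsection{The $Q$-tensor theory}
Each $Q\in\BQ_{phy}$ has a unique Bingham density $Z_Q^{-1}\exp(B_Q:\mm\mm)$ on $\mathbb S^2$, with $B_Q\in\BQ$, whose average $\langle\cdot\rangle$ satisfies $\langle\mm\mm\rangle=Q+\frac13\II$. The map $Q\mapsto B_Q$ is smooth \cite[Section 2]{LWZ}. Let $M^{(4)}=\langle\mm\mm\mm\mm\rangle$, with traceless part $Q^{(4)}$. The bulk and elastic densities are
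\begin{align*}
f(Q)={}&Q:B_Q-\ln Z_Q-\tfrac\alpha2|Q|^2,\\
2W(Q,\na Q)={}&L_1|\na Q|^2+L_2(\pa_iQ_{ik}\pa_jQ_{jk}+\pa_iQ_{jk}\pa_jQ_{ik})+L_3|\na Q^{(4)}|^2\\
&+L_4(\pa_iQ^{(4)}_{iklm}\pa_jQ^{(4)}_{jklm}+\pa_iQ^{(4)}_{jklm}\pa_jQ^{(4)}_{iklm})+L_5\pa_iQ^{(4)}_{ijkl}\pa_jQ_{kl}.
\end{align*}
Let $\CL(Q)\in\BQ$ be the variational derivative of $\int W$, and let $\sigma^d_{ij}=-\frac{\pa W}{\pa(\pa_iQ)}:\pa_jQ$. For a matrix $G$ put
\[
\CM_Q(G)=(Q+\tfrac13\II)\cdot G-G:M^{(4)},
\]
and let $\CJ_Q(G)\in\BQ$ be its symmetric part. Given translational diffusivities $\gamma_\perp,\gamma_\parallel\ge0$, define operators $\sT^{ij}$ on $\BQ$ by
\[
\sT^{ij}R:R'=\big\langle(\gamma_\perp\delta_{ij}+(\gamma_\parallel-\gamma_\perp)m_im_j)(\mm\mm:R)(\mm\mm:R')\big\rangle .
\]
The model of \cite{HLWZZ}, as recalled in \cite[Section 1.2]{LWZ}, is
\begin{equation}\label{Q}
\begin{aligned}
\pa_tQ+v\cdot\na Q&=\ve\,\pa_i(\sT^{ij}\pa_j\mu)-4\CJ_Q(\mu)+2\CJ_Q(\na v),\\
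\pa_tv+v\cdot\na v+\na p&=\nu\Delta v+\lambda\na\cdot\big(\tfrac12\DD:M^{(4)}+2\CM_Q(\mu)+\ell\sigma^d\big),\\
\na\cdot v=0,\qquad\mu&=\frac1{De}f'(Q)+\ell\CL(Q),\qquad\ell=\frac\ve{De}.
\end{aligned}
\end{equation}
The Deborah number $De\in(0,1]$ and the squared interaction length $\ve\in[0,1]$ are independent parameters.

We assume that $\alpha$ exceeds the threshold $\alpha^*$ above which $f$ has the manifold of stable critical points
\[
\BQ_{nem}=\{S_2(\nn\nn-\tfrac13\II):\nn\in\mathbb S^2\},\qquad S_2>0.
\]
Here $S_k=\langle P_k(\mm\cdot\nn)\rangle$, with $P_k$ the Legendre polynomial. On the elastic constants we impose only the Legendre-Hadamard condition
\begin{equation}\label{LH}
W(Q,\xi\otimes R)>0\qquad(Q\in\BQ_{phy},\ 0\ne\xi\in\mathbb R^3,\ 0\ne R\in\BQ).
\end{equation}
For example, let $a=\min(L_1,L_1+\frac43L_2)$ and $b=\min(L_3,L_3+2L_4)$. Since $|R\xi|^2\le\frac23|R|^2|\xi|^2$, condition \eqref{LH} holds if $a>0$, $b\ge0$, and either $L_5=0$ or $L_5^2<4ab$.

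\subsection{Motivations and main results}
The Ericksen-Leslie equations were obtained formally from kinetic theory by Kuzuu and Doi \cite{KD}, without elasticity, and by E and Zhang \cite{EZ}, with $\ve$ comparable to $De$. Wang, Zhang and Zhang justified the second derivation \cite{WZZ1} and its Beris-Edwards analogue \cite{WZZ4} by Hilbert expansions. The same method has been applied to inertial and two-tensor models \cite{LW,LX}. Without flow, Liu and Wang \cite{LiuW} derived the harmonic map heat flow from the Doi-Onsager equation. Feng, Hong and Mei \cite{FHM}, following work on the Ginzburg-Landau approximation \cite{HLX}, treated the corotational Beris-Edwards system with $Q$-dependent elasticity. They proved convergence up to the maximal time, without a rate, for uniaxial data in $H^2\times H^1$.

The closest result is that of Li, Wang and Zhang \cite[Theorem 1.2]{LWZ}. They derived \eqref{EL} from \eqref{Q} on finite time intervals under three restrictions.
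\begin{enumerate}
\item The parameters are tied by $De=\ve$.
\item The model is truncated by $\gamma_\perp=\gamma_\parallel=0$ and $L_3=L_4=L_5=0$. This removes the fourth-order terms and forces the splay and bend constants to be equal.
\item The limit has $(v,\na\nn)\in C([0,T];H^{20})$, and the data match its Hilbert expansion up to $O(\ve^3)$.
\end{enumerate}
We remove all three. The coefficients in \eqref{EL} are $E_F=W(Q_0,\na Q_0)$, where $Q_0=S_2(\nn\nn-\frac13\II)$, and, as in \cite{HLWZZ,LWZ},
\begin{equation}\label{coef}
\begin{gathered}
\zeta=\tfrac13+\tfrac2{3S_2}-\tfrac2{\alpha S_2},\qquad\gamma_1=S_2/\zeta,\qquad\gamma_2=-S_2,\\
\alpha_1=-\tfrac12S_4,\qquad\alpha_2=-\tfrac12(S_2+\gamma_1),\qquad\alpha_3=-\tfrac12(S_2-\gamma_1),\\
\alpha_4=\tfrac4{15}-\tfrac5{21}S_2-\tfrac1{35}S_4,\qquad\alpha_5=\tfrac17(S_4+6S_2),\qquad\alpha_6=\tfrac17(S_4-S_2).
\end{gathered}
\end{equation}

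Fix $Q^*\in\BQ_{nem}$. Let $\BD$ be the set of pairs $(Q,v)$ with $Q-Q^*\in\CB^{3/2}$, $v\in\CB^{1/2}$ and $\na\cdot v=0$. Distances in $\BD$ are measured by $\|(R,u)\|_\BD=\|R\|+\|u\|_{\CB^{1/2}}$, which is invariant under the scaling of \eqref{EL}.

A \emph{strong solution} of \eqref{Q} on $I=[0,T]$ or $[0,\infty)$ is a distributional solution which is bounded and continuous in $\BD$, has $Q$ in a compact subset of $\BQ_{phy}$, and satisfies
\[
\na v,\quad\ell\na^2Q,\quad\ve(\gamma_\perp+\gamma_\parallel)\na^4Q\ \in L^1(I;\CB^{3/2}).
\]
For \eqref{EL} and \eqref{GF} we use the same definition in terms of $Q_0$, without the fourth derivatives, and with $\ell=1$, $v=0$ for \eqref{GF}.

Our first result is the well-posedness of the full model.

\begin{theorem}\label{thm1}
If $(Q_I,v_I)\in\BD$ and $Q_I$ takes values in $\BQ_{phy}$, then \eqref{Q} has a unique strong solution with these data on some interval $[0,T]$. It is global if $\|(Q_I-Q^*,v_I)\|_\BD\le c_0$, where $c_0>0$ is independent of $De$ and $\ve$. The same holds for \eqref{EL}, for every $\ell\ge0$, if $Q_I$ takes values in $\BQ_{nem}$.
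\end{theorem}

Unprepared data produce an initial layer. Let $\Theta_\theta$ be the flow of the ordinary differential equation
\begin{equation}\label{ode}
dQ/d\theta=-4\CJ_Q(f'(Q)),
\end{equation}
and let $\BQ_{bas}$ be the basin of attraction of $\BQ_{nem}$. Lemma \ref{lem:ode} shows that $\BQ_{bas}$ is an open subset of $\BQ_+$, and that it is all of $\BQ_+$ when $\alpha>\frac{15}2$.

For $Q\in\BQ_+$ with leading eigenvector $\nn$, put $\Pi Q=S_2(\nn\nn-\frac13\II)$. Let $\sP(Q)$ be the orthogonal projection onto $\BQ^{out}_\nn=\{R\in\BQ:R\cdot\nn\parallel\nn\}$. For $d=(Q_I,v_I)\in\BD$ define the layer profile, the relaxed data and a modulus of smoothness by
\begin{gather*}
\psi(\theta,Q)=\Theta_\theta(Q)-\Pi Q,\qquad
\mathcal R(d)=\big(\Pi Q_I,\ v_I+\tfrac\lambda2\BP\na\cdot(Q_I-\Pi Q_I)\big),\\
\omega_d(s)=\|(1-e^{s\Delta})d\|_\BD .
\end{gather*}
Always $\omega_d(s)\to0$ as $s\to0$, and $\omega_d(s)\le s\|\Delta d\|_\BD$. We compare a solution $(Q,v)$ of \eqref{Q} with the solution $(Q_0,v_0)$ of \eqref{EL} that has $\ell=\ve/De$ and data $\mathcal R(d)$. The error is
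\[
\CE=\sup_{t\in I}\Big\|\Big(Q-Q_0-\psi(\tfrac t{De},Q_I),\ \ v-v_0+\tfrac\lambda2\BP\na\cdot\psi(\tfrac t{De},Q_I)\Big)\Big\|_\BD .
\]
The layer terms are $O(e^{-ct/De})$.

\begin{theorem}\label{thm2}
Let $d=(Q_I,v_I)\in\BD$, with $Q_I$ taking values in $\BQ_{bas}$. Consider any sequence $(De,\ve)\to(0,0)$ with $De>0$, $\ve\ge0$, and data $d'\to d$ in $\BD$. Put $\ell=\ve/De$, and let $I$ be one of the following intervals:
\begin{itemize}
\item[(a)] $[0,T_0/(1+\ell)]$, where $T_0>0$ depends only on $d$, with no assumption on $\ell$;
\item[(b)] $[0,T]$, if $\ell\to\ell_0\in[0,\infty)$ and \eqref{EL} with parameter $\ell_0$ and data $\mathcal R(d)$ has a strong solution on $[0,T]$;
\item[(c)] $[0,T/\ell]$, if $\ell\to\infty$ and \eqref{GF} with datum $\Pi Q_I$ has a strong solution on $[0,T]$;
\item[(d)] $[0,\infty)$, if $\ell\to\ell_0\in(0,\infty)$ and \eqref{EL} with parameter $\ell_0$ and data $\mathcal R(d)$ has a strong solution on $[0,\infty)$.
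\end{itemize}
Then, far enough along the sequence, \eqref{Q} with data $d'$ and \eqref{EL} with data $\mathcal R(d)$ have unique strong solutions on $I$, and $\CE\to0$. If moreover $\|\Delta d\|_\BD<\infty$, then
\begin{equation}\label{rate}
\CE\le C\big(De+\ve+\|d'-d\|_\BD\big),
\end{equation}
with $C$ independent of $De$, $\ve$ and $d'$.
\end{theorem}

In Sobolev terms, $(Q_I-Q^*,v_I)\in H^{k+1}\times H^k$ gives convergence for $k>\frac12$ and gives \eqref{rate} for $k>\frac52$. No preparation of the data improves the order.

\begin{theorem}\label{thm3}
In case {\rm(a)}, suppose that $Q_I$ takes values in $\BQ_{nem}$, and let $\DD_I$ be the strain of $v_I$. The distributions
\begin{equation}\label{nondeg}
(1+\ell)^{-1}\sP(Q_I)\big(\tfrac12\DD_I-\ell\CL(Q_I)\big)
\end{equation}
lie in a space of dimension at most two. If they stay away from zero, then eventually $\CE\ge c(De+\ve)$ for some $c>0$.
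\end{theorem}

\begin{remark}
For bounded $\ell$, the hypothesis of Theorem \ref{thm3} holds whenever $Q_I=Q^*$ and $v_I\ne0$. Indeed, in an eigenbasis of $Q^*$, the equality $\sP\DD_I=0$ would make each $(v_I)_i$ independent of $x_i$.

It holds for all $\ell$ if $\sP\DD_I$ and $\sP\CL(Q_I)$ are linearly independent. For an example with $L_3,L_4,L_5$ small, take $\nn=(\cos x_3,\sin x_3,0)$ in a ball, so that $Q_I:\CL(Q_I)>0$ there, and take $v_I\ne0$ supported where $Q_I=Q^*$.
\end{remark}

\begin{remark}
We do not construct the higher correctors that \cite{LWZ} obtains for the truncated model. Nothing is claimed after a singularity of the limit, or for data outside the basin.
\end{remark}

Two difficulties come from the independence of $De$ and $\ve$. The linearized system has several unrelated time scales, and Lemma \ref{lem:mat} handles them all at once. Also, the smoothing of the director disappears as $\ell\to0$, so convection is not a perturbation, while the fluid flow is too rough to serve as coordinates for a fourth-order equation. We therefore use coordinates that diffuse at the same rate as the director.

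Several tools are borrowed. The use of $L^1$-in-time Besov estimates for singular limits follows Danchin \cite{Dan}, and our unknown $\rho$ plays the role of the damped mode in \cite{CD}. The moving coordinates combine the Lagrangian method of Danchin and Mucha \cite{DM} with Constantin's idea of diffusing labels \cite{Con}. Deducing regularity from translation invariance is Angenent's parameter trick \cite{Ang}.

Section 2 treats the bulk relaxation and identifies the limit system. Section 3 contains the linear estimates. Section 4 proves a uniform stability result and Theorem \ref{thm1}. Section 5 proves Theorems \ref{thm2} and \ref{thm3}.

\section{The bulk relaxation and the limit system}

\subsection{The critical points and their basin}
We use the following known facts. Part (i) is from \cite{FS,LZZ}, and parts (ii) and (iii) are from \cite[Section 4]{LWZ}.

\begin{proposition}\label{prop:known}
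{\rm(i)} The zeros of $f'(Q)=B_Q-\alpha Q$ are $0$, the points of $\BQ_{nem}$, and one further orbit $\{s'(\nn\nn-\frac13\II)\}$. If $\alpha>\frac{15}2$, then $s'<0$.

{\rm(ii)} The Hessian $\sH(Q):=f''(\Pi Q)$ is positive definite on $\BQ^{out}_\nn$. It vanishes on $\ker\sP=\{\nn\mathbf b+\mathbf b\nn:\mathbf b\perp\nn\}$.

{\rm(iii)} For $Q\in\BQ_{nem}$, the operator $\CJ_Q|_\BQ$ commutes with $\sP$ and equals $\frac12\zeta S_2$ on $\ker\sP$. For $\DD\in\BQ$, up to a multiple of $\II$,
\[
\DD:M^{(4)}=S_4(\nn\nn:\DD)\nn\nn+\tfrac{2(S_2-S_4)}7(\nn\nn\cdot\DD+\DD\cdot\nn\nn)+2\big(\tfrac{S_4}{35}-\tfrac{2S_2}{21}+\tfrac1{15}\big)\DD.
\]
\end{proposition}

An $O(3)$-equivariant matrix function of $Q$ is diagonal whenever $Q$ is. Hence
\begin{equation}\label{MJ}
\CM_Q(f'(Q))=\CJ_Q(f'(Q)).
\end{equation}

\begin{lemma}\label{lem:ode}
The set $\BQ_{bas}$ is open, and $\BQ_{nem}\subset\BQ_{bas}\subset\BQ_+$. For $Q\in\BQ_{bas}$ we have $\Pi\Theta_\theta(Q)=\Pi Q$ and $\sP(Q)\psi=\psi$. On compact subsets of $\BQ_{bas}$, the function $\psi$ and each of its derivatives are $O(e^{-c\theta})$. If $\alpha>\frac{15}2$, then $\BQ_{bas}=\BQ_+$.
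\end{lemma}

\begin{proof}
By equivariance, \eqref{ode} preserves the diagonal matrices $\operatorname{diag}(q_1,q_2,q_3)$ and each set $\{q_i=q_j\}$ among them. So it preserves eigenvectors and the order of the eigenvalues. Let $c_{ij}=\langle m_i^2m_j^2\rangle$. The identity $\CM_Q(B_Q)=\frac32Q$ from \cite[Section 2]{LWZ} gives
\[
\dot q_i=-6q_i+4\alpha\sum_jc_{ij}(q_i-q_j)\ge2-(6+4\alpha)(q_i+\tfrac13).
\]
Thus forward orbits are relatively compact in $\BQ_{phy}$. The function $f$ is a strict Lyapunov function with finitely many diagonal critical points, so every orbit converges. If the limit is in $\BQ_{nem}$, then $Q\in\BQ_+$ and the limit is $\Pi Q$.

The space $\BQ^{out}_\nn$ is invariant. By Proposition \ref{prop:known}(ii) and the positivity of $\CJ_Q|_\BQ$, recalled below, $S_2(\nn\nn-\frac13\II)$ is a hyperbolic sink in it. Locally in $\BQ_+$, a rotation depending smoothly on $Q$ brings $\nn$ to a fixed vector. This proves openness, and the variational equations give the decay of the derivatives.

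Let $\alpha>\frac{15}2$ and $q_1>q_2\ge q_3$. We must exclude the limits $0$ and $s'(e_3e_3-\frac13\II)$. At both points $\operatorname{diag}(1,-1,0)$ is an eigenvector of $\CJ_Q$, and of $f''$ with eigenvalue $(2c_{12})^{-1}-\alpha$. At $0$ this equals $\frac{15}2-\alpha<0$. At the second point, stationarity gives $\alpha=(2c_{13})^{-1}$, and
\[
c_{12}-c_{13}=c\int_{\mathbb S^2}m_1^2(m_2^2-m_3^2)\big(e^{\alpha s'm_3^2}-e^{\alpha s'm_2^2}\big)d\mm>0
\]
with $c>0$. So the eigenvalue is again negative. Near either point, therefore, $\frac d{d\theta}(q_1-q_2)\ge c(q_1-q_2)$, and the orbit cannot converge there.
\end{proof}

\subsection{A formulation that includes $De=0$}
Write $\tau=De$. Put $\kappa=\tau$ if $\gamma_\perp+\gamma_\parallel>0$. Otherwise put $\kappa=0$ and replace $\sT^{ij}$ by $\delta_{ij}$. Define
\[
\sK=4\CJ_Q|_\BQ,\qquad\sS=2\CJ_Q,\qquad\sV G=\nu G+\tfrac\lambda2G:M^{(4)}.
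\]
Since $\CM_Q(G):G'=\langle(\mm\times G^T\mm)\cdot(\mm\times G'^T\mm)\rangle$, we have $\sK>0$ and $\sS^*=2\CM_Q|_\BQ$. Moreover $\CL(Q)$ equals $-\sA^{ij}(Q)\pa_{ij}Q$ plus terms quadratic in $\na Q$, with $\sA^{ij}\xi_i\xi_jR:R=2W(Q,\xi\otimes R)$. The linear theory uses only the following structure:
\begin{equation}\label{S}
\begin{gathered}
\sK,\ \sV,\ \sA^{ij}\xi_i\xi_j,\ \sT^{ij}\xi_i\xi_j\ \text{ are symmetric positive definite for }\xi\ne0;\\
\sP\text{ is an orthogonal projection};\\
\sH=\sP\sH\sP\text{ is symmetric, and positive definite on the range of }\sP.
\end{gathered}
\end{equation}

Call a triple $(Q,\rho,v)$ \emph{admissible} if
\[
Q\in\BQ_+,\qquad Q-\Pi Q=\tau\rho,\qquad\sP(Q)\rho=\rho.
\]
Let $\CH(Q)=\int_0^1f''(\Pi Q+\theta(Q-\Pi Q))d\theta$. Then $f'(Q)=\tau\CH(Q)\rho$, so \eqref{Q} becomes
\begin{equation}\label{sys}
\begin{aligned}
&\pa_tQ+v\cdot\na Q+\sK\mu-\kappa\ell\,\pa_i(\sT^{ij}\pa_j\mu)-\sS\na v=0,\\
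&\pa_tv+v\cdot\na v+\na p=\na\cdot\sigma,\qquad\na\cdot v=0,\\
&\mu=\CH(Q)\rho+\ell\CL(Q),\qquad\sigma=\sV\na v+\lambda(\sS^*\mu+\ell\sigma^d).
\end{aligned}
\end{equation}
This also makes sense for $\tau=\kappa=0$. From now on $0\le\tau\le1$, $\ell\ge0$ and $\tau\ell\le1$.

\begin{lemma}\label{lem:EL}
For $\tau=0$, an admissible triple solves \eqref{sys} if and only if $(\nn,v)$ solves \eqref{EL} and
\begin{equation}\label{rho}
\sH\rho=\sP\big(\tfrac12\DD-\ell\CL(Q)\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $2\CJ_Q(\na v)=2\CJ_Q(\DD)+\mathbf\Omega\cdot Q-Q\cdot\mathbf\Omega$. So the first equation reads
\[
S_2(\nn\NN+\NN\nn)=2\CJ_Q(\DD-2\mu).
\]
Its $\sP$-component is \eqref{rho}. Let $\perp$ denote the component orthogonal to $\nn$. By the chain rule, $(1-\sP)\CL(Q)=-(\nn\hh^\perp+\hh^\perp\nn)/(2S_2)$ and $\sigma^d=\sigma^E$. The other component is therefore $\ell\hh^\perp=\gamma_1\NN+\gamma_2(\DD\cdot\nn)^\perp$.

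Finally, $2\CM_Q(\mu)=2\CJ_Q(\mu)+Q\cdot\mu-\mu\cdot Q$ gives
\[
\tfrac12\DD:M^{(4)}+2\CM_Q(\mu)=\tfrac12\DD:M^{(4)}+\CJ_Q(\DD)-\tfrac{S_2}2(\nn\NN+\NN\nn)-\tfrac\ell2(\nn\hh^\perp-\hh^\perp\nn).
\]
Insert the formula for $\ell\hh^\perp$ and Proposition \ref{prop:known}(iii). The result is $\sigma^L$ with the coefficients \eqref{coef}, plus a multiple of $\II$.
\end{proof}

\begin{remark}
The Frank constants are $k_i=2W(Q_0,e_i\otimes R)$, where $\nn=e_3$ and $R=S_2(e_1e_3+e_3e_1)$. The corresponding variation of $Q^{(4)}$ has entries $\frac47S_4,-\frac37S_4,-\frac17S_4$ at the permutations of $1333$, $1113$, $1223$. Hence, as in the static theory of \cite{HLWZZ}, the three constants are in general distinct:
\begin{align*}
k_1&=2(L_1+L_2)S_2^2+(\tfrac{16}7L_3+\tfrac{92}{49}L_4)S_4^2-\tfrac67L_5S_2S_4,\\
k_2&=2L_1S_2^2+(\tfrac{16}7L_3+\tfrac{12}{49}L_4)S_4^2-\tfrac27L_5S_2S_4,\\
k_3&=2(L_1+L_2)S_2^2+(\tfrac{16}7L_3+\tfrac{120}{49}L_4)S_4^2+\tfrac87L_5S_2S_4.
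\end{align*}
\end{remark}

\section{Uniform estimates for the linearized operator}

Unless stated otherwise, constants are independent of $\tau$, $\ell$ and the interval $I$.

\subsection{The function spaces}
Let $\na_\ell=\sqrt\ell\,\na$. Define spaces $\BX,\BM,\BV$ by the norms
\begin{align*}
\|a\|_\BX&=\|a\|_\infty+[a],\qquad[a]=\|\pa_ta\|_1+\sum_{j=1}^2\|\na_\ell^ja\|_{2/j}+\sum_{j=1}^4\kappa^{j/4}\|\na_\ell^ja\|_{4/j},\\
\|\mu\|_\BM&=\|\mu\|_1+\sum_{j=0}^2\kappa^{(j+2)/4}\|\na_\ell^j\mu\|_{4/(j+2)},\\
\|u\|_\BV&=\|u\|_{L^\infty\CB^{1/2}}+[u]_\BV,\qquad[u]_\BV=\|\pa_tu\|_{L^1\CB^{1/2}}+\|u\|_2+\|\na u\|_1.
\end{align*}
Let $\BX_0$ be $\BX$ with $\kappa=0$, and let $\BY=L^1(I;\CB^{3/2}\times\CB^{1/2})$. For a triple $U=(Q,\rho,u)$, we write $\|U\|_I$ for its norm in $\BX\times\BM\times\BV$, and $[U]_I=[Q]+\|\rho\|_\BM+[u]_\BV$. The latter is a sum of $L^p$ norms in time with $p\le4$.

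Interpolation (Lemma \ref{lem:besov}) gives
\begin{equation}\label{interp}
\begin{gathered}
\|a\|_\BX\le C\big(\|a\|_\infty+\|\pa_ta\|_1+\|\na_\ell^2a\|_1+\kappa\|\na_\ell^4a\|_1\big),\\
\|\rho\|_\BM\le C(\|\rho\|_1+\|\tau\rho\|_{\BX_0}),\qquad\|u\|_2^2\le C\|u\|_{L^\infty\CB^{1/2}}\|\na u\|_1 .
\end{gathered}
\end{equation}
Since $\CB^{3/2}$ is an algebra, the Leibniz rule and H\"older's inequality give
\begin{equation}\label{prod}
\begin{gathered}
\|ab\|_\BX\le C\|a\|_\BX\|b\|_\BX,\qquad\|a\mu\|_\BM\le C\|a\|_\BX\|\mu\|_\BM,\\
\|\na_\ell^2a\|_\BM\le C[a],\qquad\|\na_\ell a\,\na_\ell b\|_\BM\le C[a][b],\\
\kappa\|\na_\ell a\,\na_\ell\mu\|_1+\kappa\|\mu\na_\ell^2a\|_1\le C[a]\|\mu\|_\BM .
\end{gathered}
\end{equation}
For smooth $g$, the chain rule gives $[g(a)]\le C[a]$ on bounded subsets of $\BX$. By Taylor's formula in the algebra $\BX$, the map $a\mapsto g(a)$ is smooth, and each derivative is bounded on bounded sets. Coefficient functions are always cut off outside a compact neighborhood of the values under consideration.

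\subsection{Constant coefficients}
Let $\mathbb E\subset\BX\times\BM\times\BV$ be the space of $w=(R,\varrho,u)$, with $R$ vanishing at infinity, such that
\[
\sP R=\tau\varrho,\qquad\sP\varrho=\varrho.
\]
With $\mu=\sH\varrho-\ell\sA^{ij}\pa_{ij}R$, define
\[
\CT w=\begin{pmatrix}\pa_tR+\sK\mu-\kappa\ell\,\sT^{ij}\pa_{ij}\mu-\sS\na u\\
\pa_tu-\BP\na\cdot(\sV\na u+\lambda\sS^*\mu)-\na(\na\cdot u)\end{pmatrix}.
\]
Let $t_0=\min I$. We say that $\CT$ is \emph{uniformly invertible} if arbitrary values of $\CT w\in\BY$ and of $(R,u)(t_0)\in\CB^{3/2}\times\CB^{1/2}$, with $\sP R(t_0)=0$ when $\tau=0$, determine a unique $w\in\mathbb E$, and
\begin{equation}\label{MR}
\|w\|_I\le C\mathcal D,\qquad\mathcal D:=\|\CT w\|_\BY+\|(R,u)(t_0)\|_\BD .
\end{equation}
The field $(1-\BP)u$ solves a heat equation and then acts as a known force. In proving uniform invertibility we may therefore suppose that $u$ and its forcing are solenoidal.

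In the next lemma the constants do not depend on $B$.

\begin{lemma}\label{lem:mat}
Let $N$ be a complex $n\times n$ matrix with $|N|\le K$ and $\operatorname{Re}(Nx,x)\ge|x|^2/K$. Let $B\ge0$ be Hermitian, with positive eigenvalues $b_i$. Then $L=NB$ satisfies
\[
|Le^{-tL}|\le C\sum_ib_ie^{-cb_it}\qquad(t\ge0),
\]
where $c,C>0$ depend only on $n$ and $K$.
\end{lemma}

\begin{proof}
The form $a(x)=(N^{-1}x,x)$ satisfies $c|x|^2\le\operatorname{Re}a\le|a|\le C|x|^2$. If $(z-L)x=g$, then
\[
za(x)-(Bx,x)=(N^{-1}g,x).
\]
Taking imaginary parts shows that $|z(z-L)^{-1}|\le C$ for $z\in i\mathbb R\setminus\{0\}$. In particular, this rational function has no pole at $0$. Taking $g=0$ shows that the nonzero eigenvalues $z_j$ of $L$ satisfy $\operatorname{Re}z_j\ge c|z_j|$.

Each $|z_j|$ is comparable to some $b_i$. Indeed, suppose that $B$ has no eigenvalue in $[|z_j|/M,M|z_j|]$. Take a unit vector with $Bx=z_jN^{-1}x$, and split $x=x_-+x_+$ into its spectral parts below and above this gap. Then $|x_+|\le C/M$ and $|(N^{-1}x,x_-)|\le1/M$. Hence $c\le|a(x)|\le C/M$, which bounds $M$.

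List the $z_j$ with multiplicity. The function
\[
z(z-L)^{-1}\prod_j\frac{z-z_j}{z+\bar z_j}
\]
is holomorphic and bounded in the right half-plane. By the maximum principle its norm is at most $C$. Let $\Gamma$ be the boundary of the union of the discs $|z-z_j|<\frac12\operatorname{Re}z_j$. On $\Gamma$ we have $|z+\bar z_j|\le5|z-z_j|$ for every $j$, so $|z(z-L)^{-1}|\le5^nC$. The assertion follows from
\[
Le^{-tL}=\frac1{2\pi i}\int_\Gamma e^{-tz}z(z-L)^{-1}dz.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:const}
If the coefficients are constant and satisfy \eqref{S}, then $\CT$ is uniformly invertible on every interval. The constant depends only on upper bounds for the coefficients and on the lower bounds in \eqref{S}.
\end{lemma}

\begin{proof}
Take the Fourier transform and use $|\xi|^2t$ as time. Put
\[
\hat\xi=\xi/|\xi|,\quad k=\kappa\ell|\xi|^2,\quad r=\hat R,\quad y=\hat u/|\xi|,\quad z=\hat\varrho/|\xi|^2.
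\]
Let $A=\sA^{ij}\hat\xi_i\hat\xi_j$, $T=\sT^{ij}\hat\xi_i\hat\xi_j$ and $Gy=i\sS(\hat\xi\otimes y)$. Let $V>0$ be the operator on $\hat\xi^\perp$ with $(Vy,y)=(\sV(\hat\xi\otimes y),\hat\xi\otimes y)$. With $m=\sH z+\ell Ar$, the equations for $x=(r,y)$ are
\begin{equation}\label{symb}
x'+N\begin{pmatrix}(1+k)m\\ \beta y\end{pmatrix}=g,\qquad
N=\begin{pmatrix}\frac{\sK+kT}{1+k}&-\frac G\beta\\[1mm] \frac{\lambda G^*}{1+k}&\frac V\beta\end{pmatrix},
\end{equation}
where $g$ is the rescaled force and $\beta>0$ is free.

Choose $\beta=\min\{(1+k)/\lambda,\beta_0\}$. If $\beta<\beta_0$, the off-diagonal terms cancel in $\operatorname{Re}(Nx,x)$. If $\beta=\beta_0$, they contribute at most $C|r||y|/\beta_0$, while the diagonal terms contribute at least $c|r|^2+c|y|^2/\beta_0$. So for a large fixed $\beta_0$, the matrix $N$ satisfies the hypothesis of Lemma \ref{lem:mat} uniformly.

For $\tau>0$, equation \eqref{symb} is $x'+NBx=g$ with
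\[
B=\operatorname{diag}\Big((1+k)\big(\tfrac{\sH}{\tau|\xi|^2}+\ell A\big),\ \beta\Big).
\]
For $\tau=0$ we have $x\in\ker\sP\times\hat\xi^\perp$. Multiply \eqref{symb} by $N^{-1}$ and project orthogonally onto this subspace. This removes $z$ and gives an equation of the same form, in which $N^{-1}$ is replaced by its compression. The remaining component determines $z$.

By the min-max principle, each positive eigenvalue of $|\xi|^2B$ is comparable to one of
\[
|\xi|^2,\qquad(1+k)\ell|\xi|^2,\qquad(1+k)(\ell|\xi|^2+\tau^{-1}),
\]
the last occurring only when $\tau>0$. Each of these varies by a bounded factor on a dyadic annulus. Return to the original time variable. By Lemma \ref{lem:mat}, the supremum over such an annulus of $|\pa_te^{-t|\xi|^2NB}|$ has a bounded integral over $(0,\infty)$. Duhamel's formula, Plancherel's theorem and summation over the annuli give
\[
\|\pa_tR\|_1+\|\pa_tu\|_{L^1\CB^{1/2}}\le C\mathcal D.
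\]
This also controls the suprema in time.

Finally, $\sP r=\tau|\xi|^2z$ gives $(m,r)\ge c\ell|r|^2$. Thus $\ell|r|\le C|m|$, and then $|z|\le C|m|$. By \eqref{symb},
\[
(1+k)(\ell|r|+|z|)+|y|\le C(|x'|+|g|).
\]
Together with \eqref{interp}, this proves \eqref{MR}.
\end{proof}

\subsection{Variable coefficients}

\begin{proposition}\label{prop:lin}
Let the coefficients be smooth functions satisfying \eqref{S} on an open set $\mathcal O\ni Q^*$. Let $\fK\subset Q^*+\CB^{3/2}$ be a compact set of $\mathcal O$-valued fields. There is $\delta>0$ such that $\CT$, with coefficients evaluated at $q(t,x)$, is uniformly invertible on $I$ whenever
\[
[q]\le\delta,\qquad\operatorname{dist}(q(t_0),\fK)\le\delta,
\]
and either $(1+\ell)|I|\le\delta^4$ or $\|q-Q^*\|_\infty\le\delta$. The constant in \eqref{MR} is independent of $q$.
\end{proposition}

\begin{proof}
Suppose first that $(1+\ell)|I|\le\delta^4$.

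{\bf Step 1. A weak estimate for the stress.}
Let $\|\cdot\|_-$ be the norm of $L^1(I;\CB^{1/2}+\CB^{3/2})$. The coefficients act boundedly in this norm, and $\|\na a\|_-\le C\|a\|_1$. Since $\kappa\ell\le1$, H\"older's inequality gives
\[
\|u\|_1+\ell\|\na R\|_1+\kappa\ell\|\na\mu\|_1\le C\delta\|w\|_I.
\]
Let $\Gamma=(\sP\sK\sP+1-\sP)(\sH+1-\sP)$. Apply $\sP$ to the first equation and freeze $\Gamma$ at $t_0$. We obtain
\[
\tau\pa_t\varrho+\Gamma(q(t_0))\varrho=g,\qquad\|g\|_-\le C(\mathcal D+\delta\|w\|_I).
\]
As a product of two positive matrices, $\Gamma$ has positive spectrum. Hence $e^{-\theta\Gamma(Q)}$ decays exponentially with all its $Q$-derivatives, and $\|e^{-\theta\Gamma(q(t_0))}\|\le Ce^{-c\theta}$. Duhamel's formula, or inversion of $\Gamma$ when $\tau=0$, now bounds $\|\varrho\|_-$. For $\sigma=\sV\na u+\lambda\sS^*\mu$ we get
\begin{equation}\label{weak}
\|\sigma\|_-\le C(\mathcal D+\delta\|w\|_I).
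\end{equation}

{\bf Step 2. Localization.}
Fix $\eta>0$. There are a finite smooth partition of unity $\{\chi_k\}$, cutoffs $\tilde\chi_k$ equal to $1$ near $\operatorname{supp}\chi_k$, and points $x_k$ such that
\[
\|\tilde\chi_k(\bar q-\bar q(x_k))\|\le\eta\qquad(\bar q\in\fK).
\]
Here $x_0=\infty$ and $\chi_0=1$ near infinity, while the other cutoffs have compact support. For $\bar q-Q^*\in C_c^\infty$ this follows from the dilation invariance of $\CB^{3/2}$, using small balls and the complement of a large ball. Dilated cutoffs are uniformly bounded multipliers, so density and compactness give the general case.

Take $\bar q\in\fK$ nearest to $q(t_0)$ and put $q_k=\bar q(x_k)$. Since $[\chi_k]+[\tilde\chi_k]\le C_\eta\delta$, every smooth $g$ satisfies
\begin{equation}\label{freeze}
\|\tilde\chi_k(g(q)-g(q_k))\|_\BX\le C\eta+C_\eta\delta=:\eta'.
\end{equation}
Let $w_k=(\chi_kR,\chi_k\varrho,\BP(\chi_ku))$, so that $w=\sum w_k$. Write $\fR$ for any term whose norm is at most $C_\eta(\mathcal D+\delta\|w\|_I)$.

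By \eqref{prod}, the field $\mu$ associated with $w_k$ is $\chi_k\mu+\fR$ in $\BM$. From $\BP(\chi_ku)=\chi_ku-\na\Delta^{-1}(u\cdot\na\chi_k)$ we get $\na\BP(\chi_ku)=\chi_k\na u+\fR$ in $L^1\CB^{3/2}$. With $p=\Delta^{-1}\pa_{ij}\sigma_{ij}$,
\[
\BP(\chi_k\BP\na\cdot\sigma)=\BP\na\cdot(\chi_k\sigma)-\BP\big(\na\chi_k\cdot(\sigma-p\II)\big).
\]
The last term is $\fR$ in $L^1\CB^{1/2}$, by \eqref{weak} and because $\na\chi_k\in\CB^{1/2}\cap\CB^{3/2}$. The last line of \eqref{prod} controls the commutator of $\chi_k$ with $\kappa\ell\pa_{ij}$. Hence $\CT w_k=\fR$.

{\bf Step 3. Freezing the coefficients.}
Let $\CT_k$ and $\sP_k$ be evaluated at $q_k$. By Step 2 and \eqref{freeze}, $\|\CT_kw_k\|_\BY\le C\eta'\|w_k\|_I+\fR$.

To restore the constraint, multiply the first two components of $w_k$ by $\mathsf U=\sP_k\sP+(1-\sP_k)(1-\sP)$. Since $\sP_k\mathsf U=\mathsf U\sP$, the new triple satisfies the constraint with $\sP_k$. Since $\mathsf U(q_k)=1$, it differs from $w_k$ by at most $C\eta'\|w_k\|_I$. Lemma \ref{lem:const} gives
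\[
\|w_k\|_I\le C\eta'\|w_k\|_I+C_\eta(\mathcal D+\delta\|w\|_I),
\]
with $C$ independent of $\eta$. Choose $\eta$ small, then $\delta$ small, and sum over $k$. This proves \eqref{MR}.

If instead $\|q-Q^*\|_\infty\le\delta$, use only $\chi_0=1$. There are then no commutators, and Step 3 alone proves \eqref{MR}.

{\bf Step 4. Existence.}
Keeping $\sP$ fixed, deform $(\sK,\sV,\sA^{ij},\sT^{ij},\sS,\sH)$ linearly to $(1,1,\delta_{ij},\delta_{ij},0,\sP)$. This preserves \eqref{S}, so by the method of continuity it suffices to solve the endpoint problem.

There $u$ solves a heat equation. Let $(R_0,0)$ and $(R_1,\varrho_1)$ be the solutions of the first equation given by Lemma \ref{lem:const} for the constant projections $0$ and $1$. Use the given force and initial value in both, except that $R_1=0$ when $\tau=0$. Then
\[
R=(1-\sP)R_0+\sP R_1,\qquad\varrho=\sP\varrho_1
\]
satisfy the constraint and the initial condition. By \eqref{prod}, they solve the equation up to an error of norm at most $C\delta\mathcal D$. A Neumann series removes this error.
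\end{proof}

\section{Existence, uniqueness and stability of strong solutions}

\subsection{The system in diffusing coordinates}
Let $\Lambda=-\ell\Delta+\kappa\ell^2\Delta^2$ and $\Xi u(t)=\int_0^te^{-(t-t')\Lambda}u(t')dt'$. For a switch $\vartheta\in\{0,1\}$ and $u\in\BV$, set
\[
\phi=\vartheta\,\Xi u,\qquad\CX=\mathrm{id}+\phi,\qquad E=\na\phi,\qquad\mathbf c=u-\pa_t\phi.
\]
We regard $u$ as $v\circ\CX$. The choice $\vartheta=0$ gives Eulerian coordinates and $\mathbf c=u$. The choice $\vartheta=1$ gives $\mathbf c=\Lambda\phi$, and reduces to Lagrangian coordinates when $\ell=0$.

On each dyadic annulus, the supremum of the symbol of $\Lambda e^{-t\Lambda}$ has a bounded time integral. Also $\pa_t\Lambda\Xi u=\Lambda e^{-t\Lambda}u(0)+\Lambda\Xi\pa_tu$. So for $\vartheta=1$, on any interval starting at $0$,
\begin{equation}\label{gauge}
\|E\|_\BX+\|\na\mathbf c\|_1\le C\|\na u\|_1,\qquad\|\mathbf c\|_\BV\le C\|u\|_\BV,\qquad\|\mathbf c\|_2^2\le C\|u\|_\BV\|\na u\|_1.
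\end{equation}
The entries of $\Lambda\phi\otimes\na a$ are sums of products $\na_\ell E\,\na_\ell a$ and $\kappa\na_\ell^3E\,\na_\ell a$. Thus
\begin{equation}\label{conv}
\|\mathbf c\otimes\na a\|_1\le
\begin{cases}C[E][a],&\vartheta=1,\\ C\ell^{-1/2}\|u\|_2[a],&\vartheta=0.\end{cases}
\end{equation}
The first bound, which is uniform in $\ell$, is the reason for these coordinates.

Put $F=\II+E$, $J=\det F$ and $\na^\phi=F^{-1}\na$. For $U=(Q,\rho,u)$, define $\mu$ and $\sigma$ as in \eqref{sys}, with $\na^\phi$ and $u$ in place of $\na$ and $v$. Let $\CF(U)=(\CF_1,\CF_2)$, where
\begin{align*}
\CF_1&=\pa_tQ+\mathbf c\cdot\na^\phi Q+\sK\mu-\kappa\ell\,\pa^\phi_i(\sT^{ij}\pa^\phi_j\mu)-\sS\na^\phi u,\\
\CF_2&=\BP\big[F(\pa_tu+\mathbf c\cdot\na^\phi u-\na^\phi\cdot\sigma)\big]+(1-\BP)\pa_t(JF^{-T}u)-\na(J\na^\phi\cdot u).
\end{align*}
By Piola's identity, $J\na^\phi\cdot u=\na\cdot(JF^{-T}u)$. So the gradient part of $\CF_2$ is $(\pa_t-\Delta)(1-\BP)(JF^{-T}u)$. If $\CF(U)=0$ and $\na\cdot u(0)=0$, it follows that $\na^\phi\cdot u=0$. If also $\|E\|_\infty$ is small, then $U\circ\CX^{-1}$ is a strong solution of \eqref{sys}. Its regularity follows from Lemma \ref{lem:comp} and the Leibniz rule applied to the powers of $\na^\phi$.

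We use $\pa_tE=\na(u-\mathbf c)$ to expand $\pa_t(JF^{-T})$. Then, up to Fourier multipliers of order zero, $\CF_2$ is a sum of terms
\begin{equation}\label{terms}
g(E)\pa_tu,\qquad g(E)\na\sigma,\qquad\na(g(E)\na u),\qquad g(E)\,b\,\na b'\quad(b,b'\in\{u,\mathbf c\}).
\end{equation}
The last is bounded in $L^1\CB^{1/2}$ by $C\|b\|_2\|b'\|_2$. The field $\ell\CL(Q)$ is a sum of terms $g(Q,E)\na_\ell^2Q$ and $g(Q,E)\na_\ell Q\,\na_\ell(Q,E)$. By \eqref{prod}, \eqref{gauge} and \eqref{conv}, $\CF$ is therefore a smooth map into $\BY$, with each derivative bounded on bounded sets. The bounds are uniform for all $\ell\ge0$ if $\vartheta=1$, and for $\ell$ bounded away from zero if $\vartheta=0$.

\subsection{Uniform stability}
Let $\fK\subset Q^*+\CB^{3/2}$ be a compact set of $\BQ_+$-valued fields, and let $I=[0,T]$ or $[0,\infty)$. An admissible triple $U$ \emph{satisfies} $\mathrm H(\fK,K,\delta,T_1)$ if:
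\begin{itemize}
\item $\|U\|_I\le K$, and $\operatorname{dist}(Q(t),\fK)\le\delta$ on $I$;
\item $\|Q(t)-Q^*\|\le\delta$ for those $t\in I$ with $(1+\ell)t>T_1$;
\item either $\vartheta=0$ and $\ell\ge1/K$, or $\vartheta=1$ and $\|\na u\|_1\le\delta$.
\end{itemize}

\begin{proposition}\label{prop:stab}
Given $\fK$ and $K$ there is $\delta_0>0$, and given also $T_1$ there are $r_0,C>0$, with the following property. Let $U^a$ satisfy $\mathrm H(\fK,K,\delta_0,T_1)$. Let $d\in\BD$, with first component in $\BQ_{nem}$ if $\tau=0$, and suppose that
\[
r:=\|\CF(U^a)\|_\BY+\|d-(Q^a,u^a)(0)\|_\BD\le r_0.
\]
Then $\CF(U)=0$ has an admissible solution with data $d$ and $\|U-U^a\|_I\le Cr$. The map $d\mapsto U$ has first and second derivatives bounded by $C$. For $\tau=0$ this is understood after composition with $\Pi$.

If $\CF(U^a)=0$, then $U^a$ is the only admissible solution with its data.
\end{proposition}

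\begin{proof}
{\bf Step 1. A chart for admissible triples.}
Let $q_1$ and $\nn$ be the leading eigenvalue and eigenvector of $Q^a$. Define $\mathbb E$ and $\CT$ with coefficients evaluated at $Q^a$. For small $w=(R,\varrho,u)\in\mathbb E$, let $\mathbf a\perp\nn$ solve $(q_1-Q^a)\cdot\mathbf a=(R\cdot\nn)^\perp$, and put
\[
O=\exp(\mathbf a\nn-\nn\mathbf a),\qquad\Phi(w)=\big(O(Q^a+\sP R)O^T,\ O(\rho^a+\varrho)O^T,\ u^a+u\big).
\]
The rotation $O$ is a smooth function of $(Q^a,R)$. The matrix $Q^a+\sP R$ still has leading eigenvector $\nn$, so $\Phi(w)$ is admissible.

The commutator of $\mathbf a\nn-\nn\mathbf a$ with $Q^a$ is $(1-\sP)R$. Hence the first component of $\Phi(w)$ is $Q^a+R+O(|R|^2)$, and it can be inverted pointwise in $R$. Every admissible triple near $U^a$ is therefore of the form $\Phi(w)$, and prescribing $d$ amounts to prescribing $(R,u)(0)$. When $\tau=0$, this initial value satisfies $\sP R(0)=0$. The map $\mathcal G=\CF\circ\Phi$ has uniformly bounded derivatives on a ball of fixed radius.

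{\bf Step 2. The derivative at zero.}
We claim that on every subinterval $I'\subset I$,
\begin{equation}\label{pert}
\|(\mathcal G'(0)-\CT)w\|_{\BY(I')}\le C\big([U^a]_{I'}+\delta_0^{1/2}\big)\|w\|_{I\cap[0,\sup I']},
\end{equation}
where $C$ depends only on $\fK$ and $K$. The variation of $Q$ is $R$, and that of $\rho$ is $\varrho$ plus a term bilinear in $(R,\rho^a)$. Moreover, for a smooth bilinear-valued $g$,
\[
(\CH(Q^a)-\sH(Q^a))\varrho=g(Q^a)(\tau\rho^a,\varrho)=g(Q^a)(\rho^a,\sP R).
\]
Consequently every term of $(\mathcal G'(0)-\CT)w$ is of one of two kinds. A term of the first kind contains a factor $\rho^a$ or $u^a$, or a derivative of $Q^a$, $\rho^a$ or $u^a$. By \eqref{prod}, \eqref{conv} and \eqref{terms}, this factor is estimated by $[U^a]_{I'}$. A term of the second kind occurs only for $\vartheta=1$ and contains $E^a$, $\mathbf c^a$ or one of their derivatives. This factor is $O(\delta_0^{1/2})$ by \eqref{gauge}. The variations of $E$ and $\mathbf c$ depend only on earlier values of $u$, and are bounded by \eqref{gauge}. This proves \eqref{pert}.

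{\bf Step 3. Inversion.}
Take $\delta_0$ small. Divide $I$ into consecutive intervals $I_i$ on which Proposition \ref{prop:lin} applies and the factor in \eqref{pert} is small. Their number is bounded in terms of $\fK,K,T_1$. Solving on the $I_i$ successively shows that $\CT$ is invertible on $I$.

For $\CT_\theta=\CT+\theta(\mathcal G'(0)-\CT)$, $0\le\theta\le1$, estimates \eqref{MR} and \eqref{pert} give
\[
\|w\|_{I_i}\le C\Big(\|\CT_\theta w\|_\BY+\|(R,u)(0)\|_\BD+\sum_{j<i}\|w\|_{I_j}\Big).
\]
By induction on $i$ and the method of continuity, $\mathcal G'(0)$ is uniformly invertible. The inverse function theorem, applied to $w\mapsto(\mathcal G(w),(R,u)(0))$, gives the solution and the bounds. It also gives uniqueness in a ball of fixed radius, on $I$ and on each initial subinterval.

Suppose finally that $U^a$ and $U$ are solutions which agree up to a time $t_*$. On $[0,t_*+t']$ we have $U=\Phi(w)$, and the norm of $w$ tends to zero with $t'$. So $w=0$ for small $t'$, which proves the last assertion.
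\end{proof}

\begin{lemma}\label{lem:loc}
Let $\fD\subset\BD$ be a compact set of $\BQ_{nem}$-valued data, and let $\eta>0$. There are $T_0,\eta_1\in(0,1]$ such that, for all $\ell\ge0$ and all $\BQ_{nem}$-valued data within $\eta_1$ of $\fD$, the system with $\tau=0$, $\vartheta=1$ has an admissible solution $U_0$ on $I=[0,T_0/(1+\ell)]$ with $[U_0]_I\le\eta$.
\end{lemma}

\begin{proof}
Let $\fK$ be the set of first components of $\fD$. Take $T_1=1$, and $K$ larger by $2$ than the norms of these data. This fixes the constants in Proposition \ref{prop:stab}.

For $(Q,v)\in\fD$ take the time-independent triple $U^a=(\Pi e^{s\Delta}Q,0,e^{s\Delta}v)$. By compactness, its data are uniformly close to $(Q,v)$ when $s$ is small. For fixed $s$, both $[U^a]_I$ and $\|\CF(U^a)\|_\BY$ are at most $C_sT_0^{1/4}$. Choose $s$ and $\eta_1$, then $T_0$, and apply Proposition \ref{prop:stab}.
\end{proof}

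\subsection{Proof of Theorem \ref{thm1}}
Local existence for \eqref{EL} follows from Lemmas \ref{lem:loc} and \ref{lem:EL}. Global existence for small data follows, for both systems, from Proposition \ref{prop:stab} with $U^a=(Q^*,0,0)$, $\vartheta=1$ and $I=[0,\infty)$.

For general $\BQ_{phy}$-valued data, fix $\tau>0$ and $\ell$. Omit $\rho$, use $\mu=\tau^{-1}f'(Q)+\ell\CL(Q)$, and take the chart $Q=Q^a+R$. Proposition \ref{prop:lin} applies on $\mathcal O=\BQ_{phy}$ with $\sP=\sH=0$. We have $f'(Q^*)=0$, and $\|a\|_\BM\le C|I|^{1/2}\|a\|_\BX$ for $|I|\le1$. So the bulk term adds only $O(\tau^{-1}|I|^{1/2})$ to \eqref{pert} and to the residual. The proofs of Proposition \ref{prop:stab} and of Lemma \ref{lem:loc}, without $\Pi$, therefore apply on short intervals. They give existence and uniqueness for $\CF=0$.

It remains to prove uniqueness among strong solutions. This is a local question in time. If $\ell>0$, the equations show that a strong solution lies in $\BX\times\BV$, and uniqueness with $\vartheta=0$ applies. If $\ell=0$, let $\CX$ be the flow of $v$. Picard iteration and Lemma \ref{lem:comp} give $\|E\|_\infty\le C\|\na v\|_1$ on a short interval. The equations then show that $(Q,v)\circ\CX\in\BX\times\BV$, and uniqueness with $\vartheta=1$ applies. \qed

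\section{Rigorous derivation of the Ericksen-Leslie theory}

Theorem \ref{thm2} will follow from the next comparison result, whose proof occupies Sections 5.1--5.3.

\begin{proposition}\label{prop:cmp}
Let $\fD\subset\BD$ be a compact set of $\BQ_{bas}$-valued data. Given $\fD,\fK,K$ there is $\delta_1>0$, and given also $T_1$ there are $r_1,C>0$, with the following property. Let $\operatorname{dist}(d,\fD)\le\delta_1$. Let $U_0$ solve the system with $\tau=0$ and data $\mathcal R(d)$ on $I$, and satisfy $\mathrm H(\fK,K,\delta_1,T_1)$. Let $\tau>0$, $s=\tau(1+\ell)=De+\ve$, and suppose that
\[
r:=s+\omega_d(s)+\|d'-d\|_\BD\le r_1.
\]
Then \eqref{Q} with data $d'$ has a strong solution on $I$, and
\[
\CE\le Cr\quad\text{if }\vartheta=0,\qquad\CE\le C(r+\omega_d(r))\quad\text{if }\vartheta=1,\ |I|\le1.
\]
\end{proposition}

In the proof, $U_0=(Q_0,\rho_0,u_0)$ is written in its own moving coordinates. We denote by $\CF^0$ and $\Xi^0$ the maps $\CF$ and $\Xi$ with $\kappa=0$.

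\subsection{The approximate solution}
We first transfer the smoothness of $d$ to $U_0$.

\begin{lemma}\label{lem:trans}
For every $s>0$, we have $\|(1-e^{s\Delta})(Q_0,u_0)\|_{\BX_0\times\BV}\le C\omega_d(s)$.
\end{lemma}

\begin{proof}
Let $\Psi$ send data near $d$ to the components $(Q,u)$ of the solution with $\tau=0$ and the corresponding relaxed data. By Proposition \ref{prop:stab}, $\Psi$ has two bounded derivatives on a ball of fixed radius. Write $d_y=d(\cdot+y)$. If $d_y$ lies in this ball, uniqueness gives $\Psi(d_y)=\Psi(d)_y$, so
\[
\|\Psi(d)_y-\Psi(d)-\Psi'(d)(d_y-d)\|_{\BX_0\times\BV}\le C\|d_y-d\|_\BD^2.
\]
For other $y$ the same bound holds because its left side is bounded.

Let $d_j$ be the contribution of the $j$th dyadic block to the norm of $d-(Q^*,0)$. Then $\omega_d(s)$ is comparable to $\sum_j\min(1,4^js)d_j$. By the Cauchy-Schwarz inequality,
\[
\|d_y-d\|_\BD^2\le C\Big(\sum_j\min(1,2^j|y|)d_j\Big)^2\le C(1+|y|^2/s)\,\omega_d(s).
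\]
Integration against the heat kernel completes the proof.
\end{proof}

Put
\[
\omega=s+\omega_d(s)+\|(1-e^{s\Delta})(Q_0,u_0)\|_{\BX_0\times\BV},\qquad\omega_j=\omega^{\min(j,2)/2}.
\]
Then $\omega\le Cr$, and we may assume $\omega$ small. Until the end of Section 5.2, constants depend only on $\fD,\fK,K$.

{\bf The outer part.}
Let
\[
\bar Q=\Pi e^{s\Delta}Q_0,\quad\bar u=e^{s\Delta}u_0,\quad\bar\phi=\vartheta\,\Xi^0\bar u,\quad\bar E=\na\bar\phi,\quad\bar{\mathbf c}=\bar u-\pa_t\bar\phi.
\]
Define $\bar\rho$ from these fields by \eqref{rho}, using $\na^{\bar\phi}$, and let $\bar\mu$ be the corresponding $\mu$. The triple $\bar U=(\bar Q,\bar\rho,\bar u)$ is within $C\omega$ of $U_0$ in the norms with $\kappa=0$. Hence
\begin{equation}\label{outer}
\|\CF^0(\bar U)\|_\BY\le C\omega.
\end{equation}
For $j\ge2$ we have $(s|\xi|^2)^{j/2}e^{-s|\xi|^2}\le C_j(1-e^{-s|\xi|^2})$. Interpolation covers $j=1$. The chain rule and $\omega_i\omega_j\le\omega_{i+j}$ then yield
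\begin{equation}\label{bern}
\|\na^j(\bar Q,\bar E)\|_{\BX_0}+\|\na^j(\bar u,\bar{\mathbf c})\|_\BV\le C_js^{-j/2}\omega_j\qquad(j\ge0).
\end{equation}
The fields $\tau\bar\rho$ and $\tau\bar\mu$ are sums of smooth functions of $(\bar Q,\bar E)$ multiplied by $\tau\ell\na^2\bar Q$, $\tau\ell\na\bar Q\,\na(\bar Q,\bar E)$ or $\tau\na\bar u$. We also have
\[
\|a\|_{\BX_0}\le C(1+\ell)\|\na a\|_\BV,\qquad\|a\|_\BX\le C(\|a\|_{\BX_0}+s\|\na^2a\|_{\BX_0})
\]
for $a$ vanishing at infinity. With \eqref{interp}, these give
\begin{equation}\label{smallrho}
\|\tau\bar\rho\|_\BX+\|\tau\bar\mu\|_\BX\le C\omega,\qquad\|\bar U\|_I+\|\bar E\|_\BX\le C.
\end{equation}

Say that $a$ has \emph{weight} $m$ if $\|\na^ja\|_\infty\le C_js^{-(j+m)/2}\omega_{j+m}$ for all $j\ge0$. Weights add under products, and a derivative adds one. Smooth functions of fields of weight $0$ have weight $0$. By \eqref{bern}, $\bar Q$ and $\bar E$ have weight $0$, $\bar u$ and $\bar{\mathbf c}$ have weight $1$, and $\bar\rho/(1+\ell)$ has weight $2$. Note that $1+\ell$ times a field of weight $2$ is $O(\omega/\tau)$.

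Let $q=e^{s\Delta}Q_I$. Every term of $\CF^0_1(\bar U)$ other than $\pa_t\bar Q$ is $O(\omega/\tau)$, and so is $\na\bar u$. Also $\|\bar Q(0)-\Pi q\|\le C\omega$. By \eqref{outer},
\begin{equation}\label{slow}
\int_0^t\|\pa_t\bar Q\|\,dt'+\|\bar Q(t)-\Pi q\|+\|\bar E(t)\|\le C\omega(1+t/\tau).
\end{equation}

{\bf The initial layer.}
Put
\[
Q^L=\psi(t/\tau,q),\qquad v^L=-\tfrac\lambda2\BP\na\cdot Q^L.
\]
By Lemma \ref{lem:ode}, $e^{ct/\tau}Q^L$ and $e^{ct/\tau}\tau\pa_tQ^L$ have weight $0$, and $e^{ct/\tau}v^L$ has weight $1$. Define
\begin{align*}
U^b&=(\bar Q+Q^L,\ \bar\rho+\tau^{-1}Q^L,\ \bar u+v^L),\\
U^a&=(\bar Q+\tau\rho^a,\ \rho^a,\ \bar u+v^L),\qquad\rho^a=\bar\rho+\tau^{-1}\sP(\bar Q)Q^L.
\end{align*}
Integration of the layer bounds gives $\|U^b\|_I\le C$ and $\|\na v^L\|_1\le C\omega$.

The defect $Z=Q^L-\sP(\bar Q)Q^L$ equals $(\sP(\Pi q)-\sP(\bar Q))Q^L$. From \eqref{slow} for $j=0$, and from the weights for $j=2,4$,
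\[
s^{j/2}\|\na^jZ(t)\|\le C\omega(1+t/\tau)e^{-ct/\tau}.
\]
Estimate \eqref{slow} also gives $\|\pa_tZ\|_1\le C\omega$. By \eqref{interp} and \eqref{smallrho},
\begin{equation}\label{ab}
\|U^a-U^b\|_I\le C\omega.
\end{equation}

For $t\le\tau\omega^{-1/2}$, the fields $Q^a$ and $\bar Q$ are within $C\omega^{1/2}$ of $\Theta_{t/\tau}(q)$ and $\Pi q$, respectively. For later times $\|Q^a-\bar Q\|\le C\omega$. In both cases the director of $\bar Q$ is close to the leading eigenvector of $Q^a$. It is an eigenvector of $Q^a$ by construction, so it is the leading one. Thus $U^a$ is admissible.

Let $\fK'$ be the compact set obtained by adding to $\fK$ all $\Theta_\theta(Q)$ with $(Q,v)\in\fD$ and $0\le\theta\le\infty$. The layer is $O(e^{-c/s})$ for $(1+\ell)t\ge1$. The preceding bounds show that
\begin{equation}\label{H}
U^a\text{ satisfies }\mathrm H\big(\fK',\,C,\,C(\delta_1+\omega^{1/2}),\,T_1+1\big).
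\end{equation}
Finally, the definition of $\mathcal R(d)$ gives $\|(Q^a,u^a)(0)-d\|_\BD\le C\omega$.

\subsection{Estimate of the residual}

\begin{lemma}\label{lem:res}
We have $\|\CF(U^a)\|_\BY\le C\omega$.
\end{lemma}

\begin{proof}
By \eqref{ab}, it suffices to estimate $\CF(U^b)$.

{\bf Step 1. The coordinates.}
Let $\vartheta=1$, and let $\phi^b,E^b,\mathbf c^b$ belong to $\bar u+v^L$. Put $b=\kappa\ell^2\Delta^2\bar\phi=-\kappa\ell\Delta\bar{\mathbf c}$. Then
\begin{equation}\label{phi}
\phi^b-\bar\phi=\Xi(v^L-b),\qquad\mathbf c^b-\bar{\mathbf c}=\Lambda\Xi(v^L-b)+b.
\end{equation}
By \eqref{bern} and the layer bounds,
\[
\|b\|_\BV+\|\na v^L\|_1+\|\Lambda v^L\|_{L^1\CB^{1/2}}\le C\omega.
\]
The last term bounds $\Lambda\Xi v^L$ in $L^\infty\CB^{1/2}$. So \eqref{gauge} and \eqref{interp} give
\[
\|E^b-\bar E\|_\BX+\|\mathbf c^b-\bar{\mathbf c}\|_2\le C\omega.
\]
Also $\|b\otimes\na a\|_1\le Cs\|\na^2\bar E\|_{\BX_0}[a]$. With \eqref{conv}, this yields $\|(\mathbf c^b-\bar{\mathbf c})\otimes\na a\|_1\le C\omega[a]$. In $\CF_1$ and in \eqref{terms} we may therefore replace $(E^b,\mathbf c^b)$ by $(\bar E,\bar{\mathbf c})$, at a cost $C\omega$. For $\vartheta=0$ nothing needs replacing.

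Now subtract $\CF^0(\bar U)$, using \eqref{outer}. Three groups of terms remain.

{\bf Step 2. The fast terms.}
These contain $\pa_tQ^L$, $\pa_tv^L$ or $\tau^{-1}\CH(Q^b)Q^L$, outside the translational diffusion. In their coefficients, replace $\bar E$ by $0$ and $Q^b$ by $\Theta:=\Theta_{t/\tau}(q)=Q^b-(\bar Q-\Pi q)$. By \eqref{slow}, the cost is at most
\[
C\int_0^\infty\omega(1+t/\tau)\,\tau^{-1}e^{-ct/\tau}dt\le C\omega.
\]
Since $\CH(\Theta)Q^L=f'(\Theta)$, what is left is
\[
\pa_tQ^L+\tfrac4\tau\CJ_\Theta(f'(\Theta)),\qquad\pa_tv^L-\tfrac{2\lambda}\tau\BP\na\cdot\CM_\Theta(f'(\Theta)).
\]
Both expressions vanish, by \eqref{ode} and \eqref{MJ}.

{\bf Step 3. The translational diffusion.}
This is present only when $\kappa=\tau$, and equals $-\ell\pa_i^{\bar\phi}(\sT^{ij}(Q^b)\pa_j^{\bar\phi}(\tau\mu^b))$. Write $\tau\mu^b=\tau\bar\mu+m$, where
\[
m=\CH(Q^b)Q^L+(\CH(Q^b)-\CH(\bar Q))\tau\bar\rho+\tau\ell(\CL(Q^b)-\CL(\bar Q)).
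\]
The contribution of $\tau\bar\mu$ is at most $C\|\tau\bar\mu\|_{\BX_0}\le C\omega$. The field $e^{ct/\tau}m$ has weight $0$. Its contribution at time $t$ is thus at most $C\omega\tau^{-1}e^{-ct/\tau}$, whose integral is $O(\omega)$.

{\bf Step 4. The other terms.}
Each remaining term of $\CF_1$, of the stress, or of $J\na^\phi\cdot u$ contains a factor $Q^L$, $v^L$ or one of their derivatives. It is $(1+\ell)e^{-ct/\tau}$ times a field of weight $2$. Hence it is bounded by $C\omega\tau^{-1}e^{-ct/\tau}$. The differences of the terms $g(E)b\na b'$ in \eqref{terms} obey the same bound in $\CB^{1/2}$, since both factors have weight $1$ and one of them is $v^L$. Integration in time completes the proof.
\end{proof}

\subsection{Uniform estimates for the remainder}
Choose $\delta_1$, and then $r_1$, so small that Proposition \ref{prop:stab} applies to \eqref{H}. By Lemma \ref{lem:res}, it gives a solution $U=(Q,\rho,u)$ with data $d'$ and
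\begin{equation}\label{rem}
\|U-U^a\|_I\le Cr,\qquad\sup_I\|(Q-Q_0-Q^L,\ u-u_0-v^L)\|_\BD\le Cr.
\end{equation}
Replacing $q$ by $Q_I$ in the layer costs $C\omega$. This proves Proposition \ref{prop:cmp} for $\vartheta=0$.

Let $\vartheta=1$ and $|I|\le1$. We must return to Eulerian coordinates. Let $\CX=\mathrm{id}+\phi$ and $\CX_0=\mathrm{id}+\phi_0$ belong to $U$ and $U_0$. Since $s\le\omega$, we have $\|v^L\|_1\le C\tau(\omega/s)^{1/2}\le C\omega$. By \eqref{phi} and \eqref{rem}, $\|\phi-\phi_0\|_\infty\le Cr$.

Split $a=(Q_0,u_0)$ into $e^{r\Delta}a$ and $(1-e^{r\Delta})a$. By Lemma \ref{lem:trans}, the second part is $O(\omega_d(r))$ and the gradient of the first is $O((\omega_d(r)/r)^{1/2})$. Lemma \ref{lem:comp} gives
\[
\|a\circ\CX^{-1}-a\circ\CX_0^{-1}\|_\BD\le C(r+\omega_d(r)).
\]
For the layer, note that $u$ differs from a field of weight $1$ by $O(r)$ in $L^2\CB^{3/2}$. So $\|\phi(t)\|\le C(t^{1/2}r+t(\omega/s)^{1/2})$. With $a=(Q^L,v^L)$, Lemma \ref{lem:comp} and $\tau\le s$ give
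\[
\|a\circ\CX^{-1}-a\|_\BD\le C(\omega/s)^{1/2}e^{-ct/\tau}\|\phi(t)\|\le Cr.
\]
Compose the second estimate in \eqref{rem} with $\CX^{-1}$ and add these two bounds. This proves Proposition \ref{prop:cmp}. \qed

\subsection{Proof of Theorem \ref{thm2}}
Uniqueness is contained in Theorem \ref{thm1}. Each bound in Proposition \ref{prop:cmp} implies $\CE\to0$, and implies \eqref{rate} when $\|\Delta d\|_\BD<\infty$.

{\bf Case (a).}
Let $\fD$ be any compact set of $\BQ_{bas}$-valued data. Take $T_1=1$, and choose $\fK$ and $K$ from $\mathcal R(\fD)$ as in the proof of Lemma \ref{lem:loc}. Apply that lemma with $\eta$ small compared with $\delta_1$. For all $\ell\ge0$ and all data in a neighborhood of $\fD$, the hypothesis of Proposition \ref{prop:cmp} then holds with $\vartheta=1$ on $[0,T_0/(1+\ell)]$. Taking $\fD=\{d\}$ proves (a).

{\bf Case (b).}
Let $\fD$ consist of $d$ and the orbit on $[0,T]$ of the solution with parameter $\ell_0$. This set is compact. Divide $[0,T]$ into finitely many equal steps of length at most $T_0/(2+\ell_0)$, with $T_0$ as above. We need two facts on each step.

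First, if $\ell\to\ell_0$ and the data converge, then the solutions of \eqref{EL} converge uniformly in $\BD$. To see this, form the triple $\bar U$ of Section 5.1 from the solution with parameter $\ell_0$, with a fixed smoothing time $s'$. All its spatial derivatives are bounded. So its norm, its coordinate map and $\CF^0(\bar U)$ depend continuously on $\ell$. By \eqref{outer} and Proposition \ref{prop:stab}, the upper limit of the distance between the two solutions in their moving coordinates tends to zero with $s'$. The same holds for the coordinate maps. Lemma \ref{lem:comp} gives the claim.

Second, a bound on $\|\Delta(Q_0,v_0)\|_\BD$ at the start of a step gives such a bound at its end, uniformly in $\ell$. Indeed, divide the estimate of Lemma \ref{lem:trans} by $s$ and let $s\to0$. With \eqref{gauge} and Fatou's lemma, this bounds $\na^2(Q_0,u_0)$ in $\BD$ and $\na^2E_0$ in $\CB^{3/2}$. The Eulerian second derivatives are $(\na^{\phi_0})^2(Q_0,u_0)\circ\CX_0^{-1}$, so they are bounded too.

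Now apply the result of Case (a) on successive steps. After the first step, use as reference datum the current value of the solution of \eqref{EL} with parameter $\ell$. It has no layer. It converges to a point of $\fD$, so its modulus of smoothness tends to zero uniformly along the sequence. In the regular case this modulus is at most $Cs$. Its distance from the current value of $(Q,v)$ is at most the previous error plus the original layer, which is $O(e^{-c/De})$ from then on. Induction over the steps proves (b).

{\bf Case (c).}
Let $Q_\infty$ solve \eqref{GF}, and put $\mu_\infty=(1-\sP)\CL(Q_\infty)$ and $\sH\rho_\infty=-\sP\CL(Q_\infty)$. As in Lemma \ref{lem:EL}, $\pa_tQ_\infty+\sK\mu_\infty=0$. Define $v_\infty\in W^{1,1}(0,T;\CB^{1/2})$ by
\[
\pa_tv_\infty=\lambda\BP\na\cdot(\sS^*\mu_\infty+\sigma^d(Q_\infty)),\qquad(Q_\infty,v_\infty)(0)=\mathcal R(d).
\]
Take $\tau=0$, $\vartheta=0$, and $U^a(t)=(Q_\infty,\ell\rho_\infty,e^{s'\Delta}v_\infty)(\ell t)$ on $[0,T/\ell]$. Then
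\[
\|\CF^0(U^a)\|_\BY\le\|(1-e^{s'\Delta})\pa_tv_\infty\|_{L^1\CB^{1/2}}+C_{s'}\ell^{-1/2},\qquad\|U^a\|_I\le C+C_{s'}\ell^{-1/2}.
\]
Let $s'\to0$ slowly as $\ell\to\infty$. Proposition \ref{prop:stab} gives a solution $U_0$ with data $\mathcal R(d)$ and $\|U_0-U^a\|_I\to0$. Proposition \ref{prop:cmp} applies to it, with $\fK$ the orbit of $Q_\infty$ and $T_1=T$.

{\bf Case (d).}
Take $\vartheta=0$, and let $U^a$ be the solution with parameter $\ell_0$. The equations show that $\|U^a\|_{[0,\infty)}<\infty$. Since $\pa_tQ^a\in L^1\CB^{3/2}$, the field $Q^a(t)$ converges as $t\to\infty$. Since $\na Q^a\in L^2\CB^{3/2}$, the limit is $Q^*$. Hence the orbit has compact closure $\fK$, and for every $\delta>0$ condition $\mathrm H$ holds with some $T_1$.

For the parameter $\ell$, the residual of $U^a$ is $O(|\ell-\ell_0|)$. Proposition \ref{prop:stab} gives a nearby solution $U_0$ on $[0,\infty)$, and Proposition \ref{prop:cmp} completes the proof. \qed

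\subsection{Proof of Theorem \ref{thm3}}
By Lemmas \ref{lem:loc} and \ref{lem:comp}, $(Q_0,v_0)(t)\to d$ in $\BD$ as $(1+\ell)t\to0$, uniformly in $\ell$. The fields $\sP\DD$ and $\sP\CL(Q)$ depend continuously on $(Q,v)\in\BD$ as distributions. Indeed, they are sums of terms $\na(g(Q)b)$ and $g(Q)b\,\na Q$, with $b\in\{v,\na Q\}$ in $L^3$.

Test \eqref{rho} with finitely many functions that separate the space containing \eqref{nondeg}. This gives $\|\rho_0(t)\|\ge c(1+\ell)$ for almost every $t\le c/(1+\ell)$. Hence $\|\rho_0\|_1\ge c$, in either system of coordinates.

Since $Q_I$ takes values in $\BQ_{nem}$, we have $\|Q^L(t)\|\le C\omega e^{-ct/\tau}$. So \eqref{rem} gives $\|\rho-\rho_0\|_1\le Cr\to0$. The map $Q\mapsto Q-\Pi Q$ is Lipschitz and vanishes at $Q_0$. Therefore
\[
\CE\ge c\,\|Q-\Pi Q\|_\infty\ge c\,\tau|I|^{-1}\|\rho\|_1\ge c\,\tau(1+\ell)=c\,(De+\ve).\qquad\qed
\]

\section{Appendix}
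\subsection{Some basic estimates in Besov spaces}
We realize $\CB^{1/2}$ as a subspace of $L^3$, and $\CB^{3/2}$ as a space of continuous functions vanishing at infinity. The following facts are standard; see \cite[Chapter 2]{BCD}.

\begin{lemma}\label{lem:besov}
Let $s\in\{\frac12,\frac32\}$. Then $C_c^\infty$ is dense in $\CB^s$, and bounded Fourier multipliers act boundedly on $\CB^s$. The norm $\|a\|$ is equivalent to $\|\na a\|_{\CB^{1/2}}$ and, up to a fixed constant, is invariant under dilations. Moreover
\[
\|ab\|_{\CB^s}\le C\|a\|\|b\|_{\CB^s},\qquad\|\na^ja\|_{\CB^s}\le C\|a\|_{\CB^s}^{1-j/k}\|\na^ka\|_{\CB^s}^{j/k}\quad(0\le j\le k).
\]
For smooth $g$ we have $\|g(a)-g(0)\|\le C\|a\|$. For a given bound on $\|a\|_{L^\infty}$, the constant is controlled by a $C^N$ norm of $g$, for a fixed $N$.
\end{lemma}

\begin{lemma}\label{lem:comp}
Let $s\in\{\frac12,\frac32\}$, and let $\CX_i=\mathrm{id}+\phi_i$, $i=0,1$, where $\phi_i\in\CB^{3/2}$ and $\|\na\phi_i\|$ is below a small absolute constant. Then composition with $\CX_i^{\pm1}$ is uniformly bounded on $\CB^s$, and
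\[
\|a\circ\CX_1^{-1}-a\circ\CX_0^{-1}\|_{\CB^s}\le C\|\phi_1-\phi_0\|\,\|\na a\|_{\CB^s}.
\]
For every $a\in\CB^s$, the left side tends to zero with $\|\phi_1-\phi_0\|$.
\end{lemma}

\begin{proof}
The maps $\CX_i$ are bi-Lipschitz. So composition is bounded on $L^2$, on $\dot H^1$, and on the interpolation space $\CB^{1/2}=(L^2,\dot H^1)_{1/2,1}$. The case $s=\frac32$ follows from Lemma \ref{lem:besov} and the identities
\[
\na(a\circ\CX)=F\,(\na a)\circ\CX,\qquad\na(a\circ\CX^{-1})=(F^{-1}\na a)\circ\CX^{-1}.
\]
For $\phi_\theta=(1-\theta)\phi_0+\theta\phi_1$ we have
\[
\frac d{d\theta}\,a\circ\CX_\theta^{-1}=-\big((\phi_1-\phi_0)\cdot\na^{\phi_\theta}a\big)\circ\CX_\theta^{-1}.
\]
Integration in $\theta$ gives the estimate. The last assertion follows by density.
\end{proof}

\end{document}
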